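\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathrm D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\rH}{\mathrm H}
\newcommand{\wh}{\widehat}
\newcommand{\lt}{\otimes^{\mathbb L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\at}{\mathfrak{at}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
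\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Formality of derived intersections without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be submanifolds of a complex manifold which intersect linearly. We give necessary and sufficient conditions for their derived intersection to be formal over $Y$, as a complex and as a sheaf of algebras, without assuming that $X$ can be quantized. We also exhibit rational surfaces $X \subset \PP^5$ such that $\oo_X \lt \oo_X$ is not formal in $\Db(\PP^5)$, which disproves a conjecture of Grivaux.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical intersection theory, a failure of transversality is corrected by the excess bundle \cite[\S 6.3]{Fu}. Let $X$ and $Y$ be submanifolds of a complex manifold $Z$, and assume that they intersect \emph{linearly}: near each point of $T=X\cap Y$, both are linear subspaces in suitable coordinates. Write $N=N_{X/Z}$, and denote restriction to $T$ by a hat. The conormal excess bundle $\E$, whose rank we call $r$, is defined by the exact sequence
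\begin{equation}\label{excess}
0 \longrightarrow \E \longrightarrow \wh N^* \longrightarrow N^*_{T/Y} \longrightarrow 0 .
\end{equation}
It determines the product of $X$ and $Y$ in Chow groups and in $K$-theory. In derived categories the product is the object
\[
\vartheta_Y=j_{Y/Z}^*\,j_{X/Z*}\,\oo_X \in \Db(Y),
\]
and $\E$ determines a priori only its cohomology sheaves $\cH^{-k}(\vartheta_Y)=\Lambda^k\E$. One asks when $\vartheta_Y$ is formal, that is isomorphic to $\mathfrak s(\E)=\bigoplus_k\Lambda^k\E[k]$. Since $\vartheta_Y$ is represented by a commutative dg $\oo_Y$-algebra, one can also ask when it is formal as an algebra. The answer is known in two basic situations.

\begin{Theorem}[\cite{AC}]
If $X=Y$, then $\vartheta_Y$ is formal in $\Db(Y)$ if and only if $N$ extends to the first formal neighbourhood $\overline X_Z$ of $X$ in $Z$.
\end{Theorem}

\begin{Theorem}[\cite{Gr}, \cite{ACH}]
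If $X$ can be quantized, that is if $\overline X_Z$ retracts onto $X$, then $\vartheta_Y$ is formal in $\Db(Y)$ if and only if \eqref{excess} splits.
\end{Theorem}

In the second situation, Arinkin, C\u{a}ld\u{a}raru and Hablicsek obtain formality as an algebra, and they deduce a criterion for the stronger property of formality over $X\times Y$. Bozec and Grivaux \cite[Theorem 2.6]{BG} prove the same splitting criterion for Koszul complexes, which covers the case where $X$ is the zero locus of a regular section of a vector bundle. In both cases the hypothesis forces $N$ to extend to $\overline X_Z$.

Our purpose is to treat all linear intersections. The local-to-global spectral sequences for $\Ext$ and $\mathrm{Tor}$ have edge maps
\begin{align*}
\sigma_k &\colon \Ext^k_{\oo_Z}(\oo_X,\Lambda^k\E) \longrightarrow \Hom_{\oo_T}(\Lambda^k\wh N^*,\Lambda^k\E),\\
\sigma &\colon \HH^{-1}(Z,N\lt_{\oo_Z}\oo_Y) \longrightarrow \Hom_{\oo_T}(\wh N^*,\E).
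\end{align*}

\begin{theorem}\label{main}
Let $X$ and $Y$ be any two submanifolds of $Z$ intersecting linearly.
\begin{enumerate}
\item[(i)] The object $\vartheta_Y$ is formal in $\Db(Y)$ if and only if, for $1\le k\le r$, the image of $\sigma_k$ contains a retraction of $\Lambda^k\E\hookrightarrow\Lambda^k\wh N^*$.
\item[(ii)] It is formal as a commutative dg $\oo_Y$-algebra if and only if the image of $\sigma$ contains a retraction of $\E\hookrightarrow\wh N^*$.
\end{enumerate}
\end{theorem}

Part (i) comes from an adjunction, as in \cite{BG}. It shows that formality depends on $Y$ only through $T$ and $\E$, and it becomes completely explicit when $r\le2$ or $\dim T\le 2$ (Corollary \ref{lowrank}). Part (ii) is a single linear condition. It says that \eqref{excess} must split on the derived intersection itself, and not only on $T$. A class which achieves this is an Euler vector field on the derived intersection.

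Our second result expresses formality by characteristic classes, and allows coefficients. The obstruction to extending a vector bundle $F$ from $X$ to $\overline X_Z$ is its \emph{HKR class} $\alpha_F\in \rH^2(X,\Phi)$, where $\Phi=\sEnd(F)\otimes N^*$ \cite[\S2]{AC}. For a submanifold $S$ of $Z$, we say that $\alpha_F$ \emph{vanishes on the derived intersection} $X\cap^{h}S$ if its image in $\HH^2(Z,\Phi\lt_{\oo_Z}\oo_S)$ is zero.

\begin{theorem}\label{classes}
Let $X$ and $Y$ intersect linearly, and let $V$ be a nonzero holomorphic vector bundle on $X$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The object $j_{Y/Z}^*\,j_{X/Z*}V$ is formal in $\Db(Y)$, and $\wh V$ and $\wh N$ extend to the first formal neighbourhood $\overline T_Y$ of $T$ in $Y$.
\item[(ii)] The sequence \eqref{excess} splits, and $\alpha_V$ and $\alpha_{N^*}$ vanish on $X\cap^hY$.
\end{enumerate}
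If they hold, $\vartheta_Y$ is formal as an algebra.
\end{theorem}

The extension conditions in (i) are automatic if $X$ can be quantized in $Z$, and also if $T$ can be quantized in $Y$, for instance if $Y\subset X$. Thus Theorem \ref{classes} contains both theorems quoted above. One might hope to replace $X\cap^hY$ by $T$ in (ii). This is impossible, and obstructions of every order occur.

\begin{theorem}\label{higher}
For every $r\ge2$ there is a linear intersection of quasi-projective manifolds, with excess rank $r$ and $T\simeq(\PP^1)^r$, such that:
\begin{enumerate}
\item[(i)] $T$ is a retract of $Y$, the sequence \eqref{excess} splits, and $(\alpha_{N^*})_{|T}=0$ if $r\ge3$;
\item[(ii)] the condition of Theorem \ref{main} (i) holds for all $k<r$;
\item[(iii)] $\vartheta_Y$ is not formal, and does not even come from $\Db(T)$.
\end{enumerate}
\end{theorem}

Finally we apply Theorem \ref{main} to the intersection of $X\times X$, which in general cannot be quantized, with the diagonal of $Z\times Z$. The resulting object is $\oo_X\lt_{\oo_Z}\oo_X$, and Grivaux conjectured that it is always formal in $\Db(Z)$ \cite[\S10]{Gr}.

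\begin{theorem}\label{ambient}
\begin{enumerate}
\item[(i)] The dg $\oo_Z$-algebra $\oo_X\lt_{\oo_Z}\oo_X$ is formal if and only if $N$ extends to $\overline X_Z$.
\item[(ii)] Let $X$ be a smooth divisor of bidegree $(a,b)$ in the Segre threefold $\PP^1\times\PP^2\subset\PP^5$, with $a\ge1$, $b\ge2$ and $|a-b|\ge2$. Then $\oo_X\lt_{\oo_{\PP^5}}\oo_X$ is not formal in $\Db(\PP^5)$.
\item[(iii)] The conjecture holds for all submanifolds of dimension $n$ and codimension $c$ if and only if $n\le1$ or $c\le2$.
\end{enumerate}
\end{theorem}

For $(a,b)=(1,3)$, the counterexample is the blow-up of $\PP^2$ at the nine base points of a general pencil of cubics. The positive cases in (iii) are due to \cite{AC} and \cite{Gr}.

Several ideas come from elsewhere. Iterating a connection to split a complex is the method of \cite{AC}. Formality criteria by Euler classes are known for dg Lie algebras and algebras over operads \cite{Ma,MR}, following \cite{Ka}, and Euler-like vector fields are used to linearize neighbourhoods in \cite{BLM}. We prove directly the version for sheaves that we need. The counterexample was suggested by the analogy between embeddings and Lie pairs \cite{CCT}, under which the conjecture resembles the existence of an equivariant symbol calculus \cite{LO}.

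\section{Notations and conventions}\label{notations}

Manifolds, including $T$, are connected, and submanifolds are closed. We write $\D(S)$ for the derived category of $\oo_S$-modules and $\Db(S)$ for the full subcategory of objects with bounded coherent cohomology. Pullbacks and tensor products in these categories are derived. We abbreviate $j_{S/Z}$ to $j_S$, and often omit direct images by closed embeddings. The codimension of $X$ in $Z$ is $c$.

An object $K$ of $\Db(S)$ is formal if and only if, for each $i$, some morphism $K\to\cH^i(K)[-i]$ induces the identity on $\cH^i$. In particular a direct summand of a formal object is formal. If $K$ is concentrated in nonpositive degrees and $U$ is a Stein open set, then $\HH^1(U,K)=0$ and $\HH^0(U,K)=\Gamma(U,\cH^0(K))$.

For a submanifold $S$ of $Z$ and a vector bundle $F$ on $X$, put
\[
\vartheta_S(F)=j_S^*\,j_{X*}F,\qquad \vartheta_S=\vartheta_S(\oo_X),\qquad \G_S=j_X^*\,j_{S*}\oo_S .
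\]
By the projection formula, $\vartheta_S(F)\in\Db(S)$ and $F\otimes\G_S\in\Db(X)$ have the same direct image $F\lt_{\oo_Z}\oo_S$ in $Z$. There are units $\oo_S\to\vartheta_S$ and $\oo_X\to\G_S$, and products $\vartheta_S(F)\otimes\vartheta_S(F')\to\vartheta_S(F\otimes F')$. If $S\subset X$, there is an augmentation $\vartheta_S(F)\to F_{|S}$. It splits the unit, so that $\vartheta_S=\oo_S\oplus\vartheta_S^+$ with $\vartheta_S^+=\tau^{\le-1}\vartheta_S$.

\section{Linear intersections and HKR classes}\label{local}

Near a point of $T$, choose coordinate functions $f_1,\dots,f_c$ defining $X$, such that $f_1,\dots,f_r$ vanish on $Y$ and the others restrict to independent equations of $T$ in $Y$. Then $df_1,\dots,df_r$ is a frame of $\E$. The Koszul algebra $\mathcal K=\oo_Z\otimes\Lambda(e_1,\dots,e_c)$, in which $e_i$ has degree $-1$ and differential $f_i$, resolves $\oo_X$. Its restriction to $T$ has zero differential, and its restriction to $Y$ is quasi-isomorphic to $\oo_T\otimes\Lambda(e_1,\dots,e_r)$. Identifying $e_i$ with $df_i$, we get the usual canonical isomorphisms
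\[
\cH^{-k}\vartheta_Y(F)=\wh F\otimes\Lambda^k\E,\qquad
\cH^{-k}\vartheta_T(F)=\wh F\otimes\Lambda^k\wh N^* .
\]
The products induce wedge products. The restriction morphism
\[
\mathrm{res}\colon\vartheta_Y(F)\longrightarrow j_{T/Y*}\,j_{T/Y}^*\,\vartheta_Y(F)=j_{T/Y*}\,\vartheta_T(F)
\]
induces the inclusions $\Lambda^k\E\subset\Lambda^k\wh N^*$.

The extension $0\to N^*\to\oo_{\overline X_Z}\to\oo_X\to0$ defines the Atiyah morphism $\at\colon\oo_X\to N^*[1]$ in $\Db(Z)$. With a suitable choice of sign, it is represented locally by the chain map
\begin{equation}\label{atiyah}
\sum_i df_i\otimes\frac{\partial}{\partial e_i}\colon\ \mathcal K\longrightarrow N^*\otimes\mathcal K[1],
\end{equation}
where $N^*$ is replaced by the free $\oo_Z$-module on the symbols $df_i$. Indeed both morphisms correspond to the cocycle $e_i\mapsto df_i$.

For any complex $K$, the truncation triangles give morphisms $\delta\colon\cH^i(K)\to\cH^{i-1}(K)[2]$, which we call \emph{truncation classes}. They are natural in $K$ and vanish if $K$ is formal. If the cohomology sheaves are locally free, they commute with pullback. If $K$ and $K'$ are in nonpositive degrees and have locally free cohomology, the morphism
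\[
K\otimes K'\longrightarrow \bigl(K\otimes\cH^0(K')\bigr)\oplus\bigl(\cH^0(K)\otimes K'\bigr)
\]
is the diagonal on $\cH^0$ and an isomorphism on $\cH^{-1}$. Hence we have the Leibniz rule
\begin{equation}\label{leibniz}
\delta=(\delta\otimes\id,\ \id\otimes\delta)\quad\text{on }\cH^0(K\otimes K').
\end{equation}

The HKR class $\alpha_F\colon F\to F\otimes N^*[2]$ is by definition the truncation class of $\vartheta_X(F)$ in degree $0$. It vanishes if and only if $F$ extends to $\overline X_Z$ \cite[\S2]{AC}. We denote by
\[
\delta_k\colon\Lambda^{k-1}N^*\longrightarrow\Lambda^kN^*[2]
\]
the truncation classes of $\vartheta_X$. Note that $\delta_1=0$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(i)] The class $\alpha_F$ is natural in $F$, and $\alpha_{F\otimes F'}=\alpha_F\otimes\id+\id\otimes\alpha_{F'}$.
\item[(ii)] Up to sign, $\alpha_{N^*}$ is the composition of $\delta_2$ with the split injection $\Lambda^2N^*\to N^*\otimes N^*$.
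\item[(iii)] Up to sign, $\delta_c$ is the wedge product with $\alpha_{\det N}\in\rH^2(X,N^*)$.
\item[(iv)] If some morphism $\vartheta_X\to\Lambda^cN^*[c]$ is an isomorphism on $\cH^{-c}$, then $\alpha_{\det N}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{leibniz} and naturality to the product $\vartheta_X(F)\otimes\vartheta_X(F')\to\vartheta_X(F\otimes F')$. For (ii), apply naturality to $j_X^*\at\colon\vartheta_X\to\vartheta_X(N^*)[1]$. By \eqref{atiyah}, this morphism is the identity on $\cH^{-1}$ and the antisymmetrization on $\cH^{-2}$.

The dual of $\oo_X$ in $\Db(Z)$ is $\det N[-c]$, so $\vartheta_X(\det N)\simeq\vartheta_X^\vee[c]$. Under the hypothesis of (iv), the lowest cohomology sheaf splits off from $\vartheta_X$. Hence the highest one splits off from $\vartheta_X(\det N)$, which proves (iv).

In the same way, since $\oo_X$ splits off from $\vartheta_X$, the lowest cohomology sheaf splits off from $\vartheta_X(\det N)$. So the target of the product
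\[
\vartheta_X(\det N)\otimes\tau^{\le1-c}\vartheta_X\longrightarrow\tau^{\le1-c}\vartheta_X(\det N)
\]
is formal. Then \eqref{leibniz} and naturality give (iii).
\end{proof}

\section{The formality criterion for complexes}

Let $V$ be a nonzero vector bundle on $X$. Adjunction gives
\begin{align*}
\Ext^k_{\oo_Z}(V,\wh V\otimes\Lambda^k\E)
&=\Hom_{\D(T)}\bigl(\vartheta_T(V),\wh V\otimes\Lambda^k\E[k]\bigr)\\
&=\Hom_{\D(Y)}\bigl(\vartheta_Y(V),\wh V\otimes\Lambda^k\E[k]\bigr).
\end{align*}
The \emph{symbol} of an element $\varphi$ of the middle group is the bundle map
\[
\cH^{-k}(\varphi)\colon\wh V\otimes\Lambda^k\wh N^*\longrightarrow\wh V\otimes\Lambda^k\E .
\]
For $V=\oo_X$ it is $\sigma_k(\varphi)$. Thus the next statement contains Theorem \ref{main} (i).

\begin{proposition}\label{symbols}
The object $\vartheta_Y(V)$ is formal if and only if, for $1\le k\le r$, some retraction of $\wh V\otimes\Lambda^k\E\hookrightarrow\wh V\otimes\Lambda^k\wh N^*$ is a symbol. In particular:
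\begin{enumerate}
\item[(i)] if $\vartheta_Y(V)$ is formal, then \eqref{excess} splits;
\item[(ii)] if \eqref{excess} splits and $\vartheta_T(V)$ is formal in $\Db(T)$, then $\vartheta_Y(V)$ is formal and $\mathrm{res}$ is a split monomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism in $\D(Y)$ corresponding to $\varphi$ is $\varphi\circ\mathrm{res}$. On $\cH^{-k}$ it induces the restriction of the symbol to $\wh V\otimes\Lambda^k\E$. Now apply the characterization of formality given in \S\ref{notations}; in degree $0$ the required morphism always exists.

For (i), take a retraction $\wh V\otimes\wh N^*\to\wh V\otimes\E$, take its trace over $\wh V$, and divide by the rank of $V$. For (ii), the exterior powers of a retraction of \eqref{excess} give a morphism $\vartheta_T(V)\to\wh V\otimes\mathfrak s(\E)$ whose composition with $\mathrm{res}$ is an isomorphism.
\end{proof}

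\begin{corollary}\label{lowrank}
Assume that $r\le2$ or $\dim T\le2$. Then $\vartheta_Y$ is formal in $\Db(Y)$ if and only if, for $1\le k\le r$, there is a retraction $\rho_k\colon\Lambda^k\wh N^*\to\Lambda^k\E$ such that $\rho_k\circ(\delta_k)_{|T}=0$. If $r\le1$ or $\dim T\le1$, it is formal if and only if \eqref{excess} splits.
\end{corollary}

\begin{proof}
A map $\rho_k$ is a symbol if and only if the composition
\[
\tau^{>-k}\vartheta_T^+\longrightarrow\Lambda^k\wh N^*[k+1]\xrightarrow{\ \rho_k\ }\Lambda^k\E[k+1]
\]
vanishes. For $k=1$ the source is zero, and for $k=2$ the composition is $\pm\rho_2\circ(\delta_2)_{|T}$. If $\dim T\le2$, the groups $\Ext^{k+1-m}(\Lambda^m\wh N^*,\Lambda^k\E)$ vanish for $m\le k-2$. The composition is then determined by its restriction to the lowest cohomology sheaf, which is $\pm\rho_k\circ(\delta_k)_{|T}$. For the last assertion, take $\rho_k=\Lambda^k\rho_1$.
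\end{proof}

\section{The formality criterion for algebras}

A \emph{dg algebra} on a manifold $S$ is a sheaf of commutative dg $\oo_S$-algebras in nonpositive degrees. It is \emph{formal} if a chain of quasi-isomorphisms of dg algebras links it to its cohomology algebra. It is \emph{semi-free} if, as a graded algebra, it is the symmetric algebra of a graded $\oo_S$-module with free stalks. We write $\mathbf d\colon\cC\to\Omega_\cC$ for the universal $\oo_S$-linear derivation of $\cC$. We use three standard facts.
\begin{enumerate}
\item[(a)] Every dg algebra has a functorial semi-free resolution. It is obtained by adjoining, degree by degree, copies of the sheaves $\oo_U$ extended by zero.
\item[(b)] A quasi-isomorphism of dg algebras induces an equivalence between their derived categories of dg modules \cite{St}.
\item[(c)] A quasi-isomorphism $\cC\to\cC'$ of semi-free dg algebras induces a quasi-isomorphism $\Omega_\cC\to\Omega_{\cC'}$. This is checked on stalks, which are cofibrant \cite{Hi}.
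\end{enumerate}

An \emph{Euler field} on a semi-free dg algebra $\cC$ is a morphism $\xi\colon\Omega_\cC\to\cC$ in the derived category $\D(\cC)$ such that $\xi\circ\mathbf d$ acts on $\cH^{-k}(\cC)$ as multiplication by $k$, for every $k$.

\begin{proposition}\label{euler}
A semi-free dg algebra is formal if and only if it has an Euler field.
\end{proposition}

\begin{proof}
By (b) and (c), the existence of an Euler field is invariant under quasi-isomorphisms of semi-free dg algebras. If $\cC$ is formal, (a) links it through such algebras to a semi-free resolution $\cC_0$ of its cohomology algebra $\cH$. Multiplication by $k$ in degree $-k$ is a derivation of $\cH$. It gives a morphism $\Omega_{\cC_0}\to\cH\simeq\cC_0$, which is an Euler field.

Conversely, represent an Euler field by morphisms of dg modules $\Omega_\cC\to\mathcal M\xleftarrow{\iota}\cC$, where $\iota$ is a quasi-isomorphism. Let $D\colon\cC\to\mathcal M$ be the corresponding derivation. Put $R=\C[u,t]$, with $u$ and $t$ of degree $0$, and set
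\[
\Delta=D\otimes\id-\iota\otimes\Bigl(u\frac{\partial}{\partial u}+\frac{\partial}{\partial t}\Bigr)\colon\ \cC\otimes_\C R\longrightarrow\mathcal M\otimes_\C R .
\]
This is an $\oo_S$-linear derivation and a chain map. Hence the square-zero extension
\[
\mathcal A=(\cC\otimes R)\oplus\varepsilon\,(\mathcal M\otimes R),\qquad d(x+\varepsilon m)=dx+\varepsilon(\Delta x-dm),
\]
where $\varepsilon$ has degree $1$, is a sheaf of commutative dg $\oo_S$-algebras. The degree in $u$ gives a multiplicative decomposition $\mathcal A=\bigoplus_{w\ge0}\mathcal A_w$ into subcomplexes.

On $\cH^{-k}(\cC)\otimes u^w\C[t]$, the map $\Delta$ induces $k-w-\partial/\partial t$. This operator is bijective if $k\ne w$. If $k=w$, it is surjective with kernel $\cH^{-k}(\cC)\otimes u^k$. So $\mathcal A_w$ has cohomology only in degree $-w$, and the algebra morphism $\mathcal A\to\cC$ given by $(u,t,\varepsilon)\mapsto(1,0,0)$ is a quasi-isomorphism. We obtain quasi-isomorphisms of dg algebras
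\[
\cC\longleftarrow\bigoplus_w\tau^{\le-w}\mathcal A_w\longrightarrow\bigoplus_w\cH^{-w}(\mathcal A_w)[w],
\]
and the last algebra has zero differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Choose a semi-free resolution $\cR\to\oo_X$ on $Z$ with $\cR^0=\oo_Z$. The dg algebra structure on $\vartheta_Y$ is that of $\cR_Y=\cR\otimes_{\oo_Z}\oo_Y$, which is semi-free on $Y$.

Let $I_X$ be the ideal of $X$. The composition $\cR^{-1}\to I_X\to N^*$ defines a derivation $\cR\to N^*[1]$, hence a morphism $\Omega_\cR\to N^*[1]$. Locally, lifting the $f_i$ to $\cR^{-1}$ gives a quasi-isomorphism $\mathcal K\to\cR$, and $\Omega_{\mathcal K}$ is the free dg module on the closed elements $\mathbf d e_i$. By (c), the morphism $\Omega_\cR\to N^*[1]$ is a quasi-isomorphism. The same local model shows that $\cH^{-1}(\Omega_{\cR_Y})=\wh N^*$, and that $\mathbf d$ induces on $\cH^{-1}(\cR_Y)$ the inclusion $\E\subset\wh N^*$.

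We have $\Omega_{\cR_Y}=\Omega_\cR\lt_\cR\cR_Y$. The equivalence $\D(\cR)\simeq\D(X)$ of (b) sends $\cR_Y$ to $\G_Y$. Therefore
\begin{align*}
\Hom_{\D(\cR_Y)}(\Omega_{\cR_Y},\cR_Y)&=\Hom_{\D(\cR)}(\Omega_\cR,\cR_Y)\\
&=\Hom_{\D(X)}(N^*[1],\G_Y)=\HH^{-1}(Z,N\lt_{\oo_Z}\oo_Y).
\end{align*}
Under these identifications, $\sigma$ sends $\xi$ to $\cH^{-1}(\xi)\colon\wh N^*\to\E$, up to a sign which does not affect its image.

Now $\xi\circ\mathbf d$ induces an $\oo_Y$-linear derivation of the cohomology algebra $\Lambda^\bullet\E$, which is generated in degree $-1$. In that degree the derivation is the restriction of $\cH^{-1}(\xi)$ to $\E$. So $\xi$ is an Euler field if and only if $\cH^{-1}(\xi)$ is a retraction, and Proposition \ref{euler} concludes the proof.
\end{proof}

The criterion is a condition on $\G_Y\in\Db(X)$, although it concerns formality over $Y$. This has the following consequence.

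\begin{corollary}
If $j_Y^*\,j_{X*}\oo_X$ and $j_X^*\,j_{Y*}\oo_Y$ are formal in $\Db(Y)$ and $\Db(X)$ respectively, then both are formal as algebras.
\end{corollary}

\begin{proof}
The formality of the first object splits \eqref{excess}, and that of the second makes $\sigma$ surjective. So the first is formal as an algebra. Then exchange $X$ and $Y$.
\end{proof}

\section{HKR classes on the derived intersection}

We first study $\vartheta_T(V)$. In the next proposition $T$ may be any submanifold of $X$. We say that a vector bundle $F$ on $X$ is \emph{$T$-split} if the augmentation $\vartheta_T(F)\to\wh F$ has a section in $\D(T)$. Combined with the products, such a section gives morphisms
\begin{equation}\label{free}
\wh F\otimes\vartheta_T\longrightarrow\vartheta_T(F),\qquad\vartheta_T(F^*)\longrightarrow\wh F^*\otimes\vartheta_T ,
\end{equation}
which are isomorphisms on cohomology sheaves. It follows that duals and tensor products of $T$-split bundles are $T$-split.

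\begin{proposition}\label{relative}
For a nonzero vector bundle $V$ on $X$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The object $\vartheta_T(V)$ is formal in $\Db(T)$.
\item[(2)] The bundles $V$ and $N^*$ are $T$-split.
\item[(3)] The classes $\alpha_V$ and $\alpha_{N^*}$ vanish on $X\cap^hT$.
\end{enumerate}
If they hold, $\vartheta_T(F)$ is formal for every $T$-split bundle $F$.
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. The bundle $V$ is clearly $T$-split. By \eqref{free}, $\vartheta_T$ is a direct summand of $\wh V^*\otimes\vartheta_T(V)$, so it is formal. Together with \eqref{free}, this proves the last assertion. Choose $\wh N^*[1]\to\vartheta_T$ inducing the identity on $\cH^{-1}$, and compose it with $j_T^*\at\colon\vartheta_T\to\vartheta_T(N^*)[1]$. By \eqref{atiyah} we get a section of the augmentation of $\vartheta_T(N^*)$.

$(2)\Rightarrow(3)$. Let $s\colon\wh F\to\vartheta_T(F)$ be a section, and let $\epsilon\colon\vartheta_X(F)\to F$ be the augmentation. Consider the composition
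\[
j_X^*\,j_{T*}\wh F\xrightarrow{\ s\ }j_X^*\,j_{T*}\vartheta_T(F)=\vartheta_X(F)\otimes\G_T\xrightarrow{\ \epsilon\otimes\id\ }F\otimes\G_T .
\]
On a Stein open set where $F$ is trivial, $s$ is determined by its action on $\cH^0$, so it is a direct sum of units. There the composition is the identity of a direct sum of copies of $\G_T$. It is therefore an isomorphism, and $\epsilon\otimes\id$ is a split epimorphism. Since $\alpha_F\circ\epsilon=0$, we get $\alpha_F\otimes\id_{\G_T}=0$. Composing with the unit of $\G_T$ shows that $\alpha_F$ vanishes on $X\cap^hT$.

$(3)\Rightarrow(1)$. Let $F$ be a bundle such that $\alpha_F$ vanishes on $X\cap^hT$. In view of the triangle
\[
F\otimes N^*[1]\longrightarrow\tau^{\ge-1}\vartheta_X(F)\longrightarrow F\xrightarrow{\ \alpha_F\ }F\otimes N^*[2],
\]
this means that the unit $F\otimes N^*[1]\to F\otimes N^*\otimes\G_T[1]$ extends to $\tau^{\ge-1}\vartheta_X(F)$. Choose an extension. It defines an element $\nabla_F$ of
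\begin{align*}
\Hom_{\D(X)}\bigl(\vartheta_X(F),F\otimes N^*\otimes\G_T[1]\bigr)&=\Hom_{\D(Z)}\bigl(F,(F\otimes N^*)\lt_{\oo_Z}\oo_T[1]\bigr)\\
&=\Hom_{\D(T)}\bigl(\vartheta_T(F),\vartheta_T(F\otimes N^*)[1]\bigr).
\end{align*}

Over a Stein open set $U$ the extension is unique, because $\HH^1(U,\sEnd(F)\otimes N^*\otimes\G_T)=0$. If $F$ is trivialized on $U$, the adjoint $\vartheta_X(F)\to F\otimes N^*[1]$ of $\id\otimes\at$ is the identity on $\cH^{-1}$, so it provides such an extension. Hence $\nabla_F$ is locally $j_T^*(\id\otimes\at)$, and is given by \eqref{atiyah}.

By Lemma \ref{rules} (i), this construction applies to all the bundles $V\otimes(N^*)^{\otimes m}$. Composing $k$ of the morphisms $\nabla$, then the augmentation and the wedge product, we get
\[
\vartheta_T(V)\longrightarrow\vartheta_T\bigl(V\otimes(N^*)^{\otimes k}\bigr)[k]\longrightarrow\wh V\otimes\Lambda^k\wh N^*[k].
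\]
By \eqref{atiyah}, this morphism acts on $\cH^{-k}$ as $\pm k!$. So $\vartheta_T(V)$ is formal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
We show that (i) and (ii) are both equivalent to
\begin{equation}\label{star}
\text{\eqref{excess} splits and $\vartheta_T(V)$ is formal in $\Db(T)$.}
\end{equation}

Assume (i). Then \eqref{excess} splits by Proposition \ref{symbols} (i), and
\[
\vartheta_T(V)\simeq\bigoplus_k j_{T/Y}^*\,j_{T/Y*}\bigl(\wh V\otimes\Lambda^k\E\bigr)[k].
\]
The bundles $N^*_{T/Y}$ and $\wh V\otimes\Lambda^k\E$ are direct summands of tensor products of $\wh V$ and copies of $\wh N^*$. So their HKR classes for the embedding $T\subset Y$ vanish. Proposition \ref{relative}, with $(Z,X,T)$ replaced by $(Y,T,T)$, shows that each summand is formal. This gives \eqref{star}.

Assume (ii). The morphism $\oo_Y\to\oo_T$ shows that $\alpha_V$ and $\alpha_{N^*}$ vanish on $X\cap^hT$. Then \eqref{star} follows from Proposition \ref{relative}.

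Assume \eqref{star}. Then $\vartheta_Y(V)$ is formal by Proposition \ref{symbols} (ii). Let $F$ be $V$ or $N^*$, which are $T$-split. Pulling back $\vartheta_Y(F)\to j_{T/Y*}\wh F$ to $T$ gives
\[
\wh F\longrightarrow\vartheta_T(F)\longrightarrow j_{T/Y}^*\,j_{T/Y*}\wh F ,
\]
which is a section of the augmentation. So $\wh F$ extends to $\overline T_Y$, and (i) holds.

The bundle $\Phi=\sEnd(F)\otimes N^*$ is $T$-split, so $\vartheta_T(\Phi)$ is formal. By Proposition \ref{symbols} (ii), the map
\[
\HH^2(Z,\Phi\lt_{\oo_Z}\oo_Y)\longrightarrow\HH^2(Z,\Phi\lt_{\oo_Z}\oo_T)
\]
is injective. Since $\alpha_F$ vanishes on $X\cap^hT$, it vanishes on $X\cap^hY$, and (ii) holds.

Finally $N$ is $T$-split, so $\vartheta_Y(N)$ is formal and $\sigma$ is surjective. By Theorem \ref{main} (ii), $\vartheta_Y$ is formal as an algebra.
\end{proof}

\section{Obstructions of higher order}

We now prove Theorem \ref{higher}. Take a smooth quadric in $\PP^3$ containing two disjoint lines $\ell$ and $\ell'$. Let $U=\PP^3\setminus\ell'$, and let $W\simeq\ell\times\C$ be the part of the quadric lying in $U$. Let $v$ be the coordinate on $\C$, normalized so that $\ell=\{v=0\}$.

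Since $W$ is a divisor of degree $2$ containing $\ell$, we have
\[
\mathcal B:=j_{\ell/U}^*\,\oo_W\simeq\oo_\ell\oplus\oo_\ell(-2)[1].
\]
Multiplication by $v$ on $\oo_W$ induces an endomorphism $\beta$ of $\mathcal B$. It vanishes on cohomology sheaves, so it is given by an element of $\rH^1(\ell,\oo(-2))$. The cone of $\beta$ is $j_{\ell/U}^*\,\oo_\ell$, whose cohomology sheaf in degree $-1$ is $\oo_\ell(-1)^{\oplus 2}$. If $\beta$ were zero, this sheaf would be $\oo_\ell\oplus\oo_\ell(-2)$. Hence $\beta\ne0$. By the K\"unneth formula, $\beta^{\boxtimes r}$ is a nonzero endomorphism of $\mathcal B^{\boxtimes r}$. Its only nonzero component goes from the summand $\oo$ to the summand $\oo(-2,\dots,-2)[r]$.

Let $t$ be the coordinate on the last factor of $Z=U^r\times\C$, and put
\[
X=\{(w,t)\in W^r\times\C\ :\ t=v_1\cdots v_r\},\qquad Y=\ell^{\,r}\times\C .
\]
Extend each $v_i$ locally to $U$ and use $t-v_1\cdots v_r$ as a coordinate. This shows that $X$ and $Y$ intersect linearly along $T=\ell^{\,r}\times\{0\}$, with excess rank $r$. Clearly $T$ is a retract of $Y$. As $r\ge2$, the differential of $v_1\cdots v_r$ vanishes along $T$. So $dt$ is a section of $\wh N^*$, and it splits \eqref{excess}.

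The projection $Z\to U^r$ is flat, it maps $X$ isomorphically onto $W^r$, and $Y$ is the preimage of $\ell^{\,r}$. So the direct image of $\vartheta_Y$ on $\ell^{\,r}$ is $\mathcal B^{\boxtimes r}$, and multiplication by $t$ becomes $\beta^{\boxtimes r}$. Thus $t$ acts nontrivially on $\vartheta_Y$. But $t$ acts by zero on every object coming from $\Db(T)$. This proves (iii).

The object $\vartheta_T$ is the cone of $\beta^{\boxtimes r}$. It is therefore the direct sum of a formal object and of the cone of a morphism $\oo\to\oo(-2,\dots,-2)[r]$. The latter has cohomology in degrees $-1$ and $-r$ only. So $\tau^{>-r}\vartheta_T$ is formal and $\sigma_k$ is surjective for $k<r$, which proves (ii). If $r\ge3$ we get $(\delta_2)_{|T}=0$, and Lemma \ref{rules} (ii) completes the proof of (i). \qed

\begin{remark}
The submanifold $X_0=W^r\times\{0\}$ is a complete intersection, so its derived intersection with $Y$ is formal by Theorem \ref{classes}. The ideals of $X$ and $X_0$ agree modulo the $r$-th power of the ideal of $T$. Hence no formality criterion can depend only on a neighbourhood of $T$ of bounded order.
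\end{remark}

\section{Self-intersections in the ambient manifold}

The submanifolds $X\times X$ and $\Delta_Z$ of $Z\times Z$ intersect linearly along $\Delta_X$, and their derived intersection over $\Delta_Z$ is $\oo_X\lt_{\oo_Z}\oo_X$. The restriction of this object to $X$ is $\vartheta_X\otimes\vartheta_X$. The excess bundle is the antidiagonal copy of $N^*$ in $N^*\oplus N^*$; in particular the excess sequence splits.

\begin{proof}[Proof of Theorem \ref{ambient} (i)]
Let $A\subset\End(N^*)$ be the image of $\sigma$ for the pair $(X,X)$. It consists of the maps induced on $\cH^{-1}$ by morphisms $N^*[1]\to\vartheta_X$. For the pair $(X\times X,\Delta_Z)$, the source of $\sigma$ is
\[
\HH^{-1}(Z,N\lt_{\oo_Z}\oo_X)\oplus\HH^{-1}(Z,\oo_X\lt_{\oo_Z}N),
\]
and its image is $A\oplus A$. This image contains a retraction of the antidiagonal if and only if $\id\in A$. If $\id\in A$, then $\delta_2=0$ by naturality, so $N$ extends by Lemma \ref{rules} (ii). If $N$ extends, then $\vartheta_X$ is formal and $\id\in A$. We conclude by Theorem \ref{main} (ii).
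\end{proof}

We turn to the counterexample. From now on $Z=\PP^5$, and $\Sigma=\PP^1\times\PP^2$ is the Segre threefold. Its normal bundle is $N_\Sigma=\oo(2)\boxtimes T_{\PP^2}$, with determinant $\oo(4,3)$. Let $a$, $b$ and $X$ be as in Theorem \ref{ambient} (ii), and put
\[
L=\oo_\Sigma(a,b),\qquad F=(N_\Sigma^*)_{|X},\qquad M=L^{-1}_{|X}.
\]
There is an exact sequence
\begin{equation}\label{conormal}
0\longrightarrow F\longrightarrow N^*\xrightarrow{\ \pi\ }M\longrightarrow0 .
\end{equation}
It identifies $\Lambda^3N^*$ with $\Lambda^2F\otimes M$, and gives a surjection $\pi_2\colon\Lambda^2N^*\to F\otimes M$ with kernel $\Lambda^2F$. Let $\theta\in\rH^2(\Sigma,N_\Sigma^*)$ be the HKR class of $\oo(1,0)$ for the embedding $\Sigma\subset\PP^5$. As $\oo(1,1)$ extends to $\PP^5$, Lemma \ref{rules} (i) shows that the HKR class of $\oo(m,n)$ is $(m-n)\theta$.

\begin{lemma}\label{segre}
\begin{enumerate}
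\item[(i)] The classes $\theta$ and $\alpha_{\det N}$ are nonzero.
\item[(ii)] We have $\theta_{|X}\ne0$, $\Hom(F,M)=0$, $\End(F)=\C$ and $\rH^1(X,\sEnd(F)\otimes M)=0$.
\item[(iii)] Every endomorphism of $N^*$ preserves $F$, and acts on $F$ and on $M$ by one and the same scalar.
\item[(iv)] The restriction of $\delta_2$ to $F$ is the composition of $\pm\,\theta_{|X}\wedge\colon F\to\Lambda^2F[2]$ with the inclusion of $\Lambda^2F$ in $\Lambda^2N^*$. Moreover $\pi_2\circ\delta_2=\pm(a-b)\,\theta_{|X}\otimes\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be $\Sigma$ or $X$. If a line bundle extends to the first formal neighbourhood of $S$, applying $d\log$ to its transition functions shows that its class in $\rH^1(S,\Omega^1_S)$ comes from $\rH^1(S,\Omega^1_{\PP^5|S})$. By the Euler sequence and Kodaira vanishing, the latter group is spanned by the hyperplane class. Hence $\theta\ne0$. On $X$, the classes of $\oo(1,0)$ and $\oo(0,1)$ are independent, since their intersection matrix has determinant $-b^2$. As $\det N=\oo(a+4,b+3)_{|X}$ and $a+4\ne b+3$, we get $\alpha_{\det N}\neq0$.

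(ii) On $\PP^2$, write $\mathcal T$ for the tangent bundle. It is stable, and together with the Euler sequence and Serre duality this gives
\begin{gather*}
\rH^1(\Omega^1(-m))=0\ \ (m\ne0),\qquad \End(\mathcal T)=\C,\\
\rH^0(\mathcal T(-m))=0\ \ (m\ge2),\qquad\rH^1(\mathcal T(-m))=0\ \ (m\ne3),\\
\rH^0(\sEnd(\mathcal T)(-m))=0\ \ (m\ge1),\qquad\rH^1(\sEnd(\mathcal T)(-m))=0\ \ (m\ge3).
\end{gather*}
Since $a\ge1$ and $b\ge2$, the K\"unneth formula shows that the following groups on $\Sigma$ vanish:
\begin{gather*}
\rH^2(N_\Sigma^*\otimes L^{-1}),\qquad\rH^0(N_\Sigma\otimes L^{-1}),\qquad\rH^1(N_\Sigma\otimes L^{-2}),\\
\rH^1(\sEnd(N_\Sigma)\otimes L^{-1}),\qquad\rH^2(\sEnd(N_\Sigma)\otimes L^{-2}).
\end{gather*}
The four assertions follow from the sequence $0\to L^{-1}\to\oo_\Sigma\to\oo_X\to0$.

(iii) By (ii), an endomorphism preserves $F$ and acts by scalars on $F$ and $M$. If the scalars differ, there is a retraction $N^*\to F$. Let $J\subset\oo_Z$ be the kernel of the composition $I_X\to N^*\to F$. Locally, choose $f\in I_X$ whose class generates the kernel of the retraction. Then $I_X=(f)+I_\Sigma$ and
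\[
J=(f)+I_X^2=(f)+I_\Sigma^2 .
\]
So $J/I_\Sigma^2$ is an invertible ideal on $\overline\Sigma_Z$ which extends $L^{-1}$. This contradicts $(b-a)\theta\ne0$.

(iv) Pull back the sequence $0\to L^{-1}\to\oo_\Sigma\to\oo_X\to0$ from $\PP^5$ to $X$. We get morphisms
\[
j_X^*\,j_{\Sigma*}\oo_\Sigma\longrightarrow\vartheta_X\longrightarrow j_X^*\,j_{\Sigma*}L^{-1}[1].
\]
Locally, the Koszul complex of $X$ is the cone of multiplication by $f$ on that of $\Sigma$. So, up to sign, these morphisms induce $F\to N^*\xrightarrow{\pi}M$ on $\cH^{-1}$ and $\Lambda^2F\to\Lambda^2N^*\xrightarrow{\pi_2}F\otimes M$ on $\cH^{-2}$. The truncation class $F\to\Lambda^2F[2]$ of the first object is $\pm\,\theta_{|X}\wedge$, by Lemma \ref{rules} (iii) applied to $\Sigma$, because $\det N_\Sigma=\oo(4,3)$. The truncation class $M\to F\otimes M[2]$ of the third object is $\pm(a-b)\theta_{|X}$. We conclude by naturality.
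\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient} (ii)]
Suppose that $\oo_X\lt_{\oo_Z}\oo_X$ is formal. By Theorem \ref{main} (i) with $k=3$, there is a morphism
\[
\varphi\colon\vartheta_X\otimes\vartheta_X\longrightarrow\Lambda^3N^*[3]
\]
whose symbol $\Lambda^3(N^*\oplus N^*)\to\Lambda^3N^*$ is nonzero on the third exterior power of the antidiagonal. We examine the four components of this symbol, using $\vartheta_X=\oo_X\oplus\vartheta_X^+$.

The components of bidegrees $(3,0)$ and $(0,3)$ are constants, and they are induced by morphisms $\vartheta_X\to\Lambda^3N^*[3]$. They vanish by Lemmas \ref{rules} (iv) and \ref{segre} (i).

Since $N$ has rank $3$, the components of bidegrees $(2,1)$ and $(1,2)$ have the form
\[
\omega\otimes v\longmapsto\omega\wedge Pv,\qquad u\otimes\omega\longmapsto Qu\wedge\omega ,
\]
with $P,Q\in\End(N^*)$. They are induced by a morphism $\vartheta_X^+\otimes\vartheta_X^+\to\Lambda^3N^*[3]$. By naturality, they annihilate the truncation class of the source in degree $-2$. By \eqref{leibniz}, this means that
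\begin{equation}\label{relation}
\delta_2\wedge P\pm Q\wedge\delta_2=0\quad\text{in }\Ext^2_{\oo_X}(N^*\otimes N^*,\Lambda^3N^*).
\end{equation}

Let $p$ and $q$ be the scalars attached to $P$ and $Q$ by Lemma \ref{segre} (iii), and restrict \eqref{relation} to $F\otimes N^*$. The wedge products $\Lambda^2F\otimes N^*\to\Lambda^3N^*$ and $F\otimes\Lambda^2N^*\to\Lambda^3N^*$ factor through $\id\otimes\pi$ and $\id\otimes\pi_2$ respectively. By Lemma \ref{segre} (iv), the restriction is therefore the pullback by $\id\otimes\pi$ of the class
\[
\bigl(\pm p\pm(a-b)q\bigr)\,\theta_{|X}\ \in\ \rH^2(X,F)=\Ext^2(F\otimes M,\Lambda^2F\otimes M).
\]
This pullback is injective, because
\[
\Ext^1(F\otimes F,\Lambda^2F\otimes M)=\rH^1(X,\sEnd(F)\otimes M)=0 .
\]
As $\theta_{|X}\ne0$, we obtain $|p|=|a-b|\,|q|$. Restricting \eqref{relation} to $N^*\otimes F$ gives in the same way $|q|=|a-b|\,|p|$. Since $|a-b|\ge2$, we have $p=q=0$. Thus $P$ and $Q$ are nilpotent.

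On the third exterior power of the antidiagonal, the symbol of $\varphi$ is now multiplication by $\pm\tr P\pm\tr Q=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient} (iii)]
If $n\le1$, then $\alpha_{N^*}=0$, so $\vartheta_X$ and its direct image are formal. If $c\le2$, the result is contained in \cite[\S10]{Gr}, where it is shown that $\tau^{\ge-2}(\oo_X\lt_{\oo_Z}\oo_X)$ is always formal.

For $n\ge2$ and $c\ge3$, take a surface $X\subset\PP^5$ as in (ii), and consider
\[
X\times\PP^{n-2}\times\{o\}\ \subset\ \PP^5\times\PP^{n-2}\times\PP^{c-3}.
\]
Its derived self-intersection has the direct summand $(\oo_X\lt_{\oo_{\PP^5}}\oo_X)\boxtimes\oo_{\PP^{n-2}}\boxtimes\oo_o$. If this summand were formal, taking the direct image to $\PP^5$ would show that $\oo_X\lt_{\oo_{\PP^5}}\oo_X$ is formal.
\end{proof}

\begin{remark}\label{differ}
The Segre threefold has codimension $2$, and its normal bundle does not extend to $\overline\Sigma_Z$. So $\oo_\Sigma\lt_{\oo_{\PP^5}}\oo_\Sigma$ is formal as a complex but not as an algebra. Thus the two parts of Theorem \ref{main} describe different properties, and the extension conditions cannot be dropped from Theorem \ref{classes} (i).
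\end{remark}

\section{Perspectives}

Formality as an algebra is always decided by the single map $\sigma$. By Theorem \ref{classes}, the same is true for formality as a complex when $\wh N$ extends to $\overline T_Y$. When $\wh N$ does not extend, Remark \ref{differ} shows that $\sigma$ no longer decides the question. Theorem \ref{main} (i) still does, but we have made its conditions explicit in terms of truncation classes only for $r\le2$ or $\dim T\le2$. It would be interesting to do so in general, and to classify geometrically the submanifolds of codimension at least $3$ for which $\oo_X\lt_{\oo_Z}\oo_X$ is formal in $\Db(Z)$.

\end{document}
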